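\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\title{On infinite groups of symplectic automorphisms of hyperk\"ahler fourfolds of $K3^{[2]}$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Mongardi proved that a finite symplectic group acting on a fourfold of $K3^{[2]}$ type embeds in Conway's group $Co_1$. We remove the finiteness hypothesis: the whole group of symplectic bimeromorphic maps has a homomorphism to $Co_1$ with torsion-free kernel. We then show that $Co_1$ cannot be replaced by a proper subgroup, by constructing a dense set of fourfolds for which every such homomorphism is surjective.
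\end{abstract}

\section{Introduction}
Let $X$ be a hyperk\"ahler manifold with holomorphic symplectic form $\sigma_X$. The bimeromorphic self-maps $g$ of $X$ with
\[
g^*\sigma_X=\sigma_X
\]
are called symplectic. They form a group $\Bir_s(X)$, and the biregular ones form a subgroup $\Aut_s(X)$. Both groups are often infinite. We consider manifolds of $K3^{[n]}$ type, that is, deformations of the Hilbert scheme of $n\geq2$ points on a $K3$ surface, and mainly the case $n=2$.

For $n=2$, Mongardi \cite[Theorem 1.1]{mon1} showed that every finite subgroup of $\Aut_s(X)$ embeds in the sporadic group $Co_1$, in analogy with Mukai's theorem \cite{muk} on $K3$ surfaces and $M_{23}$. H\"ohn and Mason \cite{hm2} later listed the finite groups that occur. Mongardi \cite{mon2} extended the embedding to all $n$. Fu, Wang and Zheng gave a new proof of one step of that extension \cite{fwz1}, and proved Mongardi's conjecture on which groups occur for some $n$ \cite{fwz2}. In all these results the group is finite, and its embedding in $Co_1$ is built from its own co-invariant lattice.

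Our main result is that a single homomorphism, defined on the whole group, embeds all the finite subgroups at once.

\begin{thm}\label{thm:main}
Let $X$ be a manifold of $K3^{[2]}$ type. Then there is a homomorphism $\Bir_s(X)\to Co_1$ with torsion-free kernel.
\end{thm}

So every group of symplectic automorphisms of $X$ is an extension of a subgroup of $Co_1$ by a torsion-free group. For a finite group this is Mongardi's theorem. By \cite{fwz3}, the hypothesis holds for every hyperk\"ahler fourfold with $b_2=23$. The classical way to obtain a torsion-free kernel is Minkowski's reduction modulo $3$. Its target $O_{23}(\mathbb{F}_3)$ has order greater than $10^{120}$, whereas $|Co_1|<5\cdot10^{18}$.

For finite groups of symplectic automorphisms $Co_1$ is larger than necessary, since they all embed in $Co_2$ (Remark \ref{oss:co2}). In Theorem \ref{thm:main}, however, no proper subgroup of $Co_1$ suffices, even for biregular maps.

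\begin{thm}\label{thm:sharp}
Every manifold of $K3^{[2]}$ type has arbitrarily small projective deformations $X$ such that every homomorphism $\Aut_s(X)\to Co_1$ with torsion-free kernel is surjective. In particular $Co_1$ is a quotient of $\Aut_s(X)$ for these $X$.
\end{thm}

We deduce Theorem \ref{thm:main} from a statement valid in every dimension. Let $\Bir_s^0(X)\subset\Bir_s(X)$ be the subgroup acting trivially on the discriminant group of $H^2(X,\Z)$. It is all of $\Bir_s(X)$ for $n=2$. In general it has index at most $2$ \cite[Lemma 9.2]{mar}, and it contains every finite subgroup of $\Aut_s(X)$ \cite{mon2,fwz1}. Let $\Lambda$ be the negative definite Leech lattice, so that $Co_0=O(\Lambda)$ and $Co_1=Co_0/\{\pm1\}$.

\begin{thm}\label{thm:alln}
Let $X$ be a manifold of $K3^{[n]}$ type. There is a homomorphism $\rho:\Bir_s^0(X)\to Co_0$ such that
\begin{equation}\label{eq:trace}
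\tr\bigl(\rho(g)\,|\,\Lambda\bigr)=1+\tr\bigl(g\,|\,H^2(X,\Z)\bigr)
\end{equation}
for every $g$ of finite order. The induced homomorphism to $Co_1$ has torsion-free kernel.
\end{thm}

Finally, some non-symplectic maps can be included. Let $\chi:\Bir(X)\to\C^*$ be the character of the action on $H^{2,0}(X)$, and let $\mu_6$ be the group of sixth roots of unity.

\begin{prop}\label{prop:nonsymp}
Let $X$ be a projective manifold of $K3^{[2]}$ type. Then there is a homomorphism $\chi^{-1}(\mu_6)\to Co_1\times\mu_6$ with torsion-free kernel.
\end{prop}

We do not know whether $\mu_6$ can be replaced by $\C^*$ here, nor whether $\Bir_s(X)$ itself has a homomorphism to $Co_1$ with torsion-free kernel when $n\geq3$.

The proof of Theorem \ref{thm:alln} combines two known uses of Conway's description of the lattice $\Pi_{1,25}$. Embedding a hyperbolic lattice in $\Pi_{1,25}$ in order to study its isometries is Borcherds' method \cite{bor}, applied to $K3$ surfaces by Kondo \cite{kon}. Moving a finite group into the stabilizer of a Weyl chamber of $\Pi_{1,25}$ is the argument of Gaberdiel, Hohenegger and Volpato \cite{ghv}, also used in \cite{huy2,mon2}. We observe that all these conjugations are restrictions of one retraction, which is defined on infinite groups too. For Theorem \ref{thm:sharp} we use strong approximation to produce finite subgroups with large normalizers.

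Section \ref{sec:lattices} contains the lattice theory and the proofs of Theorems \ref{thm:main} and \ref{thm:alln}. The normalizers are constructed in Section \ref{sec:norm}. In Section \ref{sec:example} we describe the fourfolds of Theorem \ref{thm:sharp}, and in Section \ref{sec:nonsymp} we prove Proposition \ref{prop:nonsymp}.

\section{Lattice theory}\label{sec:lattices}
We first fix notation and state the facts we need. General references are \cite{nik}, \cite{con} and \cite{ome}.

Lattices are even and nondegenerate unless otherwise stated. For a lattice $N$ we write $A_N=N^\vee/N$ for the discriminant group with its quadratic form, $l(A_N)$ for its minimal number of generators, and $N_p=N\otimes\Z_p$. The group of isometries acting trivially on $A_N$ is $\Ot(N)$, and similarly for $N_p$. A \emph{root} is a vector of square $-2$. For a finite group $G\subset O(N)$, the invariant lattice is $T_G(N)$ and the co-invariant lattice is $S_G(N)=T_G(N)^\perp$. We put
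\[
L=U^3\oplus E_8(-1)^2\oplus(-2),\qquad M=U^4\oplus E_8(-1)^2,
\]
and we let $\Pi=\Pi_{1,25}$ be the even unimodular lattice of signature $(1,25)$.

Let $S\subset N$ be a primitive sublattice. Every element of $\Ot(S)$ extends, by the identity on $S^\perp$, to an element of $\Ot(N)$. If $N$ is unimodular, it determines an anti-isometry $A_S\to A_{S^\perp}$. Two isometries of $S$ and $S^\perp$ then glue to an isometry of $N$ exactly when their actions correspond under it. The same statements hold over $\Z_p$.

\begin{lem}[{\cite[Corollaries 1.12.3 and 1.13.3]{nik}}]\label{lem:nik}
Let $N$ be a lattice of rank $r$.
\begin{enumerate}
\item If $N$ has signature $(1,r-1)$ and $l(A_N)<26-r$, then $N$ embeds primitively in $\Pi$.
\item If $N$ is indefinite, $r\geq3$ and $r\geq l(A_N)+2$, then $N$ is determined by its signature and discriminant form.
\end{enumerate}
\end{lem}

Determinants over $\Z_p$ are taken modulo squares of units.

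\begin{lem}[{\cite[\S\S 1.8--1.9]{nik}, \cite[\S\S 92--93]{ome}}]\label{lem:padic}
For odd $p$, a $\Z_p$-lattice is determined by its rank, determinant and discriminant form. For every $p$, an even unimodular $\Z_p$-lattice is determined by its rank and determinant, and it is an orthogonal summand of every even unimodular $\Z_p$-lattice of larger rank.
\end{lem}

\subsection{Weyl groups and Leech couples}
Let $N$ be hyperbolic, that is, of signature $(1,r-1)$. Fix a component $\mathcal C$ of $\{x\in N\otimes\R:x^2>0\}$, let $O^+(N)$ be its stabilizer, and put $\Ot^+(N)=\Ot(N)\cap O^+(N)$. The reflections in the roots generate a group $W(N)\subset\Ot^+(N)$, which is normal in $O^+(N)$. Their mirrors cut $\mathcal C$ into chambers, and $W(N)$ permutes the chambers simply transitively. If $O(N,D)$ is the stabilizer of a chamber $D$, we therefore have $O^+(N)=W(N)\rtimes O(N,D)$. We denote the projection by
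\[
\pi_D:O^+(N)\longrightarrow O(N,D).
\]

\begin{lem}\label{lem:retract}
Let $G\subset O^+(N)$ be a finite group such that $S_G(N)$ contains no roots. Then there is $w\in W(N)$ such that $\pi_D(g)=wgw^{-1}$ for all $g\in G$.
\end{lem}
\begin{proof}
The sum of a $G$-orbit in $\mathcal C$ is invariant, so $\mathcal C$ meets $T_G(N)\otimes\R$ in a nonempty open subset of that space. By hypothesis no mirror contains $T_G(N)\otimes\R$. Hence $G$ fixes a point of $\mathcal C$ lying on no mirror, and so it preserves a chamber $w^{-1}D$ with $w\in W(N)$. Then $wgw^{-1}\in O(N,D)$. Since $\pi_D(w)=1$, we get $\pi_D(g)=\pi_D(wgw^{-1})=wgw^{-1}$.
\end{proof}

Following \cite{mon1}, we call $(S,G)$ a \emph{Leech couple} if $S$ is a negative definite lattice without roots and $G\subset\Ot(S)$ fixes no nonzero vector. A primitive embedding $S\subset N$ turns $G$ into a subgroup of $\Ot^+(N)$ with $S_G(N)=S$, to which Lemma \ref{lem:retract} applies.

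\subsection{Conway's chamber and automorphisms of the Leech lattice}
Fix a chamber $D$ of $\Pi$.

\begin{thm}[Conway, {\cite[Chapter 27]{con}}]
The group $O(\Pi,D)$ fixes a primitive isotropic vector $z$ such that $z^\perp/\Z z\cong\Lambda$.
\end{thm}

Composing $\pi_D$ with the action on $z^\perp/\Z z$ gives a homomorphism
\[
c:O^+(\Pi)\longrightarrow Co_0 .
\]

\begin{prop}\label{prop:conway}
Let $g\in O^+(\Pi)$ have finite order, and suppose that $S_{\langle g\rangle}(\Pi)$ contains no roots. Then $\tr(c(g)\,|\,\Lambda)=\tr(g\,|\,\Pi)-2$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:retract}, $g$ and $\pi_D(g)$ have the same trace. The latter preserves the filtration $\Z z\subset z^\perp\subset\Pi$ and acts trivially on $\Z z$ and on $\Pi/z^\perp$.
\end{proof}

\subsection{Symplectic automorphism groups}
Let $X$ be of $K3^{[n]}$ type and put $H=H^2(X,\Z)\cong U^3\oplus E_8(-1)^2\oplus(2-2n)$. Elements of $\Bir(X)$ are isomorphisms in codimension one. They act on $H$, by push-forward, as Hodge isometries preserving the positive cone of $H^{1,1}(X,\R)$. We use two known facts.

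\begin{lem}\label{lem:geom}
\begin{enumerate}
\item $\Bir(X)$ acts faithfully on $H$.
\item If $r\in\NS(X)$ is a root, then a nonzero multiple of $r$ is the class of an effective divisor.
\end{enumerate}
\end{lem}

For the first, a map acting trivially on $H$ preserves a K\"ahler class and so is biregular. It is then the identity by \cite[Proposition 10]{bea} and \cite[Theorem 2.1]{ht}. The second follows from \cite[Theorem 9.17]{mar} and semicontinuity. Neither requires $X$ to be projective.

If an isometry $g$ of $H$ fixes $\sigma_X$, then $gx-x$ is orthogonal to $\sigma_X$ for every $x\in H$. Thus
\begin{equation}\label{eq:ns}
(g-1)H\subset\NS(X),\qquad\text{and $g$ is the identity on }\NS(X)^\perp .
\end{equation}
The next lemma is standard, and we include its proof.

\begin{lem}\label{lem:noroots}
If $G\subset\Bir_s(X)$ is finite, then $S_G(H)$ contains no roots.
\end{lem}
\begin{proof}
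By \eqref{eq:ns} we have $S_G(H)\subset\NS(X)$. A root of $S_G(H)$ would therefore give a nonzero effective divisor $Z$ with class in $S_G(H)$. The effective divisor $\sum_{g\in G}g_*Z$ would have class zero, which is impossible on a compact K\"ahler manifold.
\end{proof}

\begin{lem}\label{lem:hyp}
There is a primitive hyperbolic sublattice $N\subset H$ containing $\NS(X)$. The group $\Bir_s^0(X)$ preserves $N$, acts on it through $\Ot^+(N)$, and acts trivially on $N^\perp$.
\end{lem}
\begin{proof}
The space $H^{1,1}(X,\R)$ has signature $(1,20)$, so there are three cases. If $\NS(X)$ is hyperbolic, put $x=0$. If it is negative definite, choose $x\in\NS(X)^\perp$ of positive square. Otherwise it is negative semidefinite with radical $\Z\ell$, and we choose $x\in H$ with $(x,\ell)\neq0$. In each case the saturation $N$ of $\NS(X)+\Z x$ is hyperbolic.

Let $g\in\Bir_s^0(X)$. By \eqref{eq:ns}, $g$ preserves $N$ and is the identity on $N^\perp$. As $g$ is trivial on $A_H$, we have $(g-1)H^\vee\subset H\cap(N\otimes\Q)=N$. The orthogonal projection $H^\vee\to N^\vee$ is surjective because $N$ is primitive. Hence $(g-1)N^\vee\subset N$, that is, $g|_N\in\Ot(N)$.

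Since $g$ fixes $\sigma_X$ and preserves the positive cone of $X$, it preserves the orientation of the positive definite $3$-spaces of $H\otimes\R$. It is trivial on $N^\perp$, so $g|_N\in O^+(N)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:alln} and \ref{thm:main}]
Take $N$ as in Lemma \ref{lem:hyp}, of rank $r$. The lattice $H$, and with it $N$, embeds primitively in the unimodular lattice $M$ of rank $24$. So $l(A_N)\leq24-r$, and Lemma \ref{lem:nik} gives a primitive embedding $N\subset\Pi$. Extending by the identity on the orthogonal complement, we define $\rho$ as the composite
\[
\Bir_s^0(X)\longrightarrow\Ot^+(N)\longrightarrow O^+(\Pi)\stackrel{c}{\longrightarrow}Co_0 .
\]
Let $g$ have finite order. The lattice $N$ is primitive in both $H$ and $\Pi$, and $g$ is trivial on both complements. Therefore
\[
S_{\langle g\rangle}(\Pi)=S_{\langle g\rangle}(N)=S_{\langle g\rangle}(H),\qquad \tr(g\,|\,\Pi)=\tr(g\,|\,H)+3 .
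\]
Lemma \ref{lem:noroots} and Proposition \ref{prop:conway} now give \eqref{eq:trace}.

If $\rho(g)=-1$, then $\tr(g\,|\,H)=-25$, which is impossible in rank $23$. If $\rho(g)=1$, then $\tr(g\,|\,H)=23$, so $g$ is trivial on $H$, and $g=1$ by Lemma \ref{lem:geom}. This proves Theorem \ref{thm:alln}.

For $n=2$ the group $A_H$ has order $2$. Hence $\Bir_s^0(X)=\Bir_s(X)$, and Theorem \ref{thm:main} follows.
\end{proof}

\begin{oss}
The same proof applies to a complex $K3$ surface $X$, with $2$ in place of $1$ in \eqref{eq:trace}. It gives a homomorphism $\Aut_s(X)\to Co_1$ with torsion-free kernel.
\end{oss}

\section{Normalizers of Leech couples}\label{sec:norm}
A homomorphism with torsion-free kernel embeds each finite subgroup, and its image must also realize every automorphism of that subgroup induced by the normalizer. In this section we find hyperbolic sublattices of $L$ for which there are many such automorphisms. The following lemma allows us to work one prime at a time.

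\begin{lem}\label{lem:local}
Let $N$ be a hyperbolic lattice with $\rk N\geq l(A_N)+2$. Let $S$ be a negative definite lattice with $\rk S\leq\rk N-3$, and let $B\subset O(S)$ be a group of odd order. Suppose that for every prime $p$ the following holds:
\begin{itemize}
\item[$(*_p)$] there is a primitive embedding $S_p\to N_p$ for which every element of $B$ extends to an element of $\Ot(N_p)$.
\end{itemize}
Then there is a primitive embedding $S\to N$ for which every element of $B$ extends to an element of $\Ot^+(N)$.
\end{lem}
\begin{proof}
By the Hasse--Minkowski theorem \cite[66:3]{ome} we may regard $S\otimes\Q$ as a subspace of $N\otimes\Q$. Let $\Sigma$ be a finite set of primes such that, for $p\notin\Sigma$, the lattices $S_p$ and $N_p$ are unimodular and $S_p\subset N_p$. For $p\in\Sigma$, Witt's theorem gives $g_p\in O(N\otimes\Q_p)$ carrying the embedding of $(*_p)$ to the inclusion.

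The lattice whose completions are $g_pN_p$ for $p\in\Sigma$ and $N_p$ for $p\notin\Sigma$ lies in the genus of $N$. By Lemma \ref{lem:nik} it is isometric to $N$. So we may assume that $S$ is a primitive sublattice of $N$, and that the inclusion satisfies $(*_p)$ for $p\in\Sigma$. The complement $K=S^\perp$ is indefinite of rank at least $3$.

Let $b\in B$. For $p\in\Sigma$, write its extension as $b\oplus k_p$ with $k_p\in O(K_p)$. The isometry $k_p^2$ has determinant $1$ and trivial spinor norm. By strong approximation \cite[104:4]{ome}, there is $k\in O(K\otimes\Q)$ that is arbitrarily close to $k_p^2$ for $p\in\Sigma$ and preserves $K_p$ for $p\notin\Sigma$.

The group $\Ot(N_p)$ is open in $O(N\otimes\Q_p)$, and $N_p=S_p\oplus K_p$ is unimodular for $p\notin\Sigma$. Hence $b^2\oplus k\in\Ot(N)$ for a suitable $k$. Its square lies in $\Ot^+(N)$ and extends $b^4$. As $|B|$ is odd, every element of $B$ is a fourth power.
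\end{proof}

\begin{defn}\label{defn:adm}
A primitive positive definite sublattice $T\subset L$ of rank $2$ is \emph{admissible} if the following hold:
\begin{itemize}
\item $T_2=T\otimes\Z_2$ has an orthogonal basis $t_1,t_2$ with $t_1^2=-2$, $t_2^2=-8$ and $(t_1,L_2)\subset2\Z_2$;
\item $(T,T)\subset9\Z$.
\end{itemize}
\end{defn}

\begin{ex}\label{ex:adm}
Let $e_1,f_1$ and $e_2,f_2$ be the standard bases of two of the summands $U$ of $L$, and let $\delta$ generate the summand $(-2)$. The orthogonal vectors
\[
2e_1+32f_1+\delta,\qquad e_2+252f_2
\]
span a primitive sublattice $(126)\oplus(504)$. It is admissible: we obtain $t_1$ and $t_2$ by dividing these vectors by a square root of $-63$ in $\Z_2$.
\end{ex}

For the rest of this section $T$ is admissible and $N=T^\perp\subset L$. The lattice $N$ is hyperbolic of rank $21$.

\subsection{The group $2^4$}
Let $\mathcal N$ be the Niemeier lattice of type $A_1^{24}$. It is generated by orthogonal roots $\epsilon_1,\dots,\epsilon_{24}$ and the vectors $\epsilon_C=\frac12\sum_{i\in C}\epsilon_i$, where $C$ runs through the Golay code. Its only roots are the $\pm\epsilon_i$.

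The stabilizer in $M_{24}$ of an octad $C$ is $E\rtimes A_8$. Here $E\cong2^4$ fixes $C$ pointwise and acts regularly on its complement $C'$, while the alternating group $A_8$ acts naturally on $C$ and faithfully on $E$ \cite[Chapter 10]{con}. Choose $b\in A_8$ of order $7$, and put $S^E=S_E(\mathcal N)$.

The group $E$ has $9$ orbits, so $S^E$ has rank $15$. It has no roots, since it is orthogonal to $\sum_i\epsilon_i$. As $\mathcal N$ is unimodular, $(S^E,E)$ is a Leech couple, and $|A_{S^E}|$ is a power of $2$ because $E$ is a $2$-group. The element $b$ acts on $S^E$ and induces an automorphism of order $7$ of $E$.

\begin{lem}\label{lem:two}
We have $N_2\cong(U^{10}\oplus(8))\otimes\Z_2$, and $(*_2)$ holds for $S^E$ and $B=\langle b\rangle$.
\end{lem}
\begin{proof}
Let $J$ be an even unimodular $\Z_2$-lattice of rank $22$ and determinant $-1$, and let $x\in J$ be primitive of square $-8$. We claim that $x^\perp\cong U^{10}\oplus(8)$ over $\Z_2$. Choose $y\in J$ with $(x,y)=1$. The unit $1+8y^2$ is a square, and the plane $\langle x,y\rangle$ has determinant $-(1+8y^2)$. So this plane splits off, and its complement is $U^{10}$ by Lemma \ref{lem:padic}. Inside the plane, $x^\perp$ is generated by $x+8y$, which has square $8(1+8y^2)$. This proves the claim.

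The vector $t_1$ splits off from $L_2$, and $\det L=2$. So the claim applies to $J=t_1^\perp$ and $x=t_2$, and it gives the first assertion.

The group $G=E\rtimes\langle b\rangle$ has three orbits: a point $i\in C$, the set $C\setminus\{i\}$, and $C'$. So $S_G(\mathcal N)$ is the orthogonal complement of $\epsilon_i,\epsilon_C,\epsilon_{C'}$, whose Gram matrix is
\[
\begin{pmatrix}-2&-1&0\\-1&-4&0\\0&0&-8\end{pmatrix}.
\]
The first two vectors span a plane of determinant $7\equiv-1\pmod 8$. The claim applies to the complement $J$ of this plane in $\mathcal N\otimes\Z_2$, with $x=\epsilon_{C'}$. Hence $S_G(\mathcal N)\otimes\Z_2\cong N_2$. Finally, $S^E$ is primitive in $S_G(\mathcal N)$, and $b$ acts trivially on the discriminant group of $S_G(\mathcal N)$ because it is trivial on $T_G(\mathcal N)$.
\end{proof}

\subsection{The group $3^{1+4}$}
Let $S^P\subset\Lambda$ be the co-invariant lattice of entry no.~35 of \cite[Table 1]{hm1}. That entry gives the following:
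\begin{itemize}
\item $S^P$ has rank $18$ and discriminant group $(\Z/3)^5$;
\item $\Ot(S^P)=P\rtimes\Z/2$, where $P=3^{1+4}$ is extraspecial of order $3^5$;
\item $O(S^P)\to O(A_{S^P})$ is surjective.
\end{itemize}
In particular $P$ is normal in $O(S^P)$.

The group $P$ has exactly two irreducible complex representations that are nontrivial on its centre $Z(P)$. They have dimension $9$ and are complex conjugate, so $S^P\otimes\C$ is their sum. It follows that $(S^P,P)$ is a Leech couple, and that the commutant of $P$ in $\mathrm{End}(S^P\otimes\Q)$ is the field $\Q(\sqrt{-3})$ generated by $Z(P)$. The centralizer of $P$ is therefore
\begin{equation}\label{eq:cent}
C_{O(S^P)}(P)=\{\pm1\}\times Z(P).
\end{equation}

\begin{lem}\label{lem:three}
There is a $3$-group $B$ with $P\subset B\subset O(S^P)$ and $|B|\geq3^8$ such that $(*_3)$ holds for $S^P$ and $B$.
\end{lem}
\begin{proof}
Let $Q=U^2\oplus(2)$, with standard basis $e_1,f_1,e_2,f_2,h$. There are two nondegenerate quadratic forms on $(\Z/3)^5$, of signatures $2$ and $-2$ modulo $8$. The form on $A_{S^P}$ has signature $-18\equiv-2$. The $2$-part of $A_{Q(3)}$ is the discriminant form of $(-2)$, so its $3$-part $(\Z/3)^5$ has signature $1-(-1)=2$.

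We can therefore glue $S^P$ and $Q(3)$ along the $3$-parts. The result has signature $(3,20)$ and the discriminant form of $(-2)$, so it is isometric to $L$ by Lemma \ref{lem:nik}. Thus $S^P_3$ and $Q_3(3)$ are mutual orthogonal complements in a unimodular lattice $L'\cong L_3$. The gluing identifies $A_{S^P}$ with $Q/3Q$.

Since $(T,T)\subset9\Z$, we have $T_3\cong(18a_1)\oplus(18a_2)$ with $a_1,a_2\in\Z_3$. The two vectors $e_i+3a_if_i$ span a primitive sublattice $T'\subset Q_3(3)$ isometric to $T_3$. Its complement $N'$ in $L'$ has the same rank, determinant and discriminant form as $N_3$. So $N'\cong N_3$ by Lemma \ref{lem:padic}, and $N'$ contains $S^P_3$ primitively.

Consider the vectors
\[
r_0=h,\qquad r_i=h+e_i-3a_if_i\quad(i=1,2).
\]
They are orthogonal to $T'$, and their squares in $Q_3$ are congruent to $2$ modulo $3$. So the corresponding reflections $s_0,s_1,s_2$ lie in $O(Q_3)=O(Q_3(3))$ and fix $T'$ pointwise. For $i=1,2$, the product $\alpha_i=s_is_0$ acts on $Q/3Q$ by
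\[
e_j\mapsto e_j,\qquad h\mapsto h-e_i,\qquad f_j\mapsto f_j-\delta_{ij}(h+e_i).
\]
Both maps are unitriangular in the basis $e_1,e_2,h,f_1,f_2$, so they generate a $3$-group $\overline B\subset O(A_{S^P})$. They do not commute, as $\alpha_2\alpha_1(f_1)-\alpha_1\alpha_2(f_1)=e_2$ in $Q/3Q$. Hence $|\overline B|\geq27$.

Let $B$ be a Sylow $3$-subgroup of the preimage of $\overline B$ in $O(S^P)$. It contains $P$ and has order $|P|\,|\overline B|\geq3^8$. Each element of $B$ glues with an element of $\langle\alpha_1,\alpha_2\rangle$ to an isometry of $L'$ fixing $T'$ pointwise. Since $L'$ is unimodular, the restriction of this isometry to $N'$ lies in $\Ot(N')$.
\end{proof}

We can now place both couples in the same lattice.

\begin{prop}\label{prop:norm}
Let $T$ be admissible and $N=T^\perp$. Then $\Ot^+(N)$ contains subgroups $E\cong2^4$ and $P\cong3^{1+4}$ with the following properties:
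\begin{enumerate}
\item $S_E(N)$ and $S_P(N)$ contain no roots;
\item the normalizer of $E$ in $\Ot^+(N)$ induces on $E$ an automorphism of order $7$;
\item the normalizer of $P$ in $\Ot^+(N)$ induces on $P$ a group of automorphisms of order divisible by $3^7$.
\end{enumerate}
\end{prop}
\begin{proof}
For odd $p$ the lattice $L_p$ is unimodular, so $l(A_{N_p})\leq\rk T=2$. Together with Lemma \ref{lem:two}, this shows that $l(A_N)\leq2$ and that every $N_p$ has an even unimodular summand of rank at least $19$.

Let $S$ be $S^E$ or $S^P$, with the group $B$ of Lemma \ref{lem:two} or Lemma \ref{lem:three}. Those lemmas give $(*_p)$ at the only prime dividing $\det S$. At any other prime, $S_p$ is unimodular of rank at most $18$. It is then an orthogonal summand of $N_p$ by Lemma \ref{lem:padic}, and $(*_p)$ holds by extending with the identity.

Lemma \ref{lem:local} now gives a primitive embedding $S\subset N$, and hence the subgroup $E$ or $P$ of $\Ot^+(N)$, with co-invariant lattice $S$. The extensions of the elements of $B$ normalize this subgroup and induce on it the same automorphisms as $B$ does. For $P$, the image of $B$ in $\Aut(P)$ is $B/Z(P)$ by \eqref{eq:cent}, which is a $3$-group of order at least $3^7$.
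\end{proof}

\section{The fourfolds $X_T$}\label{sec:example}
In this section we prove Theorem \ref{thm:sharp}. Let $T\subset L$ be admissible. We denote by $X_T$ any marked manifold of $K3^{[2]}$ type whose period lies in $T\otimes\C$. Such manifolds exist by the surjectivity of the period map. They are projective, because $\NS(X_T)=N=T^\perp$ is hyperbolic \cite{huy1}. We use the following results.

\begin{thm}\label{thm:torelli}
Let $X$ be a projective manifold of $K3^{[2]}$ type.
\begin{enumerate}
\item The ample cone is a chamber of the positive cone of $\NS(X)\otimes\R$ for the hyperplanes $x^\perp$, where $x\in\NS(X)$ is a root, or satisfies $x^2=-10$ and $(x,H^2(X,\Z))=2\Z$ \textup{\cite{bht,mon3}}.
\item A Hodge isometry of $H^2(X,\Z)$ preserving the ample cone is induced by a unique automorphism of $X$ \textup{\cite[Theorem 1.3 and Lemma 9.2]{mar}}.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:toaut}
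There is a homomorphism $\pi:\Ot^+(N)\to\Aut_s(X_T)$ that is injective on every finite subgroup whose co-invariant lattice contains no roots.
\end{lem}
\begin{proof}
The lattice $N_2$ lies in the even unimodular lattice $t_1^\perp\subset L_2$. If $x\in N$ satisfies $(x,L)\subset2\Z$, it follows that $x\in2L_2$, so $x^2\neq-10$. Thus the ample cone of $X_T$ is a chamber $D$ of $W(N)$.

For $g\in\Ot^+(N)$, the isometry $\pi_D(g)$ lies in $\Ot^+(N)$ and preserves $D$. Its extension to $L$ by the identity on $T$ is induced by a unique symplectic automorphism $\pi(g)$, by Theorem \ref{thm:torelli}. The assertion now follows from Lemma \ref{lem:retract}.
\end{proof}

We need the following facts from \cite{atlas}; the maximal subgroups were determined in \cite{wil}.
\begin{itemize}
\item The maximal subgroups of $Co_1$ of order divisible by $3^8\cdot7$ are the conjugates of $3.Suz{:}2$ and of $3^2.U_4(3).D_8$.
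\item $Co_1$ has two classes of elements of order $7$, and no elements of order $49$. The lifts of order $7$ of the class $7A$ fix no nonzero vector of $\Lambda$. An element of the class $7B$ has centralizer of order $1176=2^3\cdot3\cdot7^2$.
\item An element of order $7$ of $Suz$ has centralizer of order $84$.
\end{itemize}

\begin{lem}\label{lem:group}
Let $F\subset Co_1$ be a subgroup of order divisible by $3^8$. Suppose that $F$ has a subgroup $E\cong2^4$ on which some $x\in F$ induces, by conjugation, an automorphism of order $7$. Then $F=Co_1$.
\end{lem}
\begin{proof}
Replacing $x$ by a power, we may assume that it has order $7$. Let $\hat x\in Co_0$ be its lift of order $7$. The group $E_0=[E,x]$ is an irreducible $\mathbb{F}_2\langle x\rangle$-module of dimension $3$. Let $\hat E$ be its preimage in $Co_0$.

Commutators in $\hat E$ define an $x$-invariant alternating form on $E_0$. The dimension is odd, so the radical is nonzero, and by irreducibility it is all of $E_0$. Thus $\hat E$ is abelian, and coprime action gives $\hat E=\{\pm1\}\times E'$ with $E'=[\hat E,\hat x]\cong E_0$. Some nontrivial character of $E'$ has an eigenvector $y\in\Lambda\otimes\Q$, and $\hat x$ permutes the seven nontrivial characters cyclically. Hence $\sum_{i=0}^6\hat x^iy$ is a nonzero vector fixed by $\hat x$. So $x$ lies in the class $7B$, and the order of its centralizer is not divisible by $9$.

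If $F\neq Co_1$, then $F$ lies in a subgroup $3.Suz{:}2$ or $3^2.U_4(3).D_8$. In the first case the centralizer of $x$ in the central extension $3.Suz$ has order $3\cdot84$. In the second case $x$ centralizes the normal subgroup $3^2$, because $7$ does not divide $|\mathrm{GL}_2(\mathbb{F}_3)|$. In both cases $9$ divides the order of the centralizer, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\varphi:\Aut_s(X_T)\to Co_1$ have torsion-free kernel, and let $F$ be its image. By Lemma \ref{lem:toaut}, the homomorphism $\psi=\varphi\circ\pi:\Ot^+(N)\to F$ is injective on the groups $E$ and $P$ of Proposition \ref{prop:norm}.

The normalizer of $\psi(P)$ in $F$ induces on $\psi(P)$ a group of order divisible by $3^7$, and the centralizer contains the group $\psi(Z(P))$ of order $3$. Therefore $3^8$ divides $|F|$. In the same way, an element of $F$ induces an automorphism of order $7$ on $\psi(E)$. By Lemma \ref{lem:group}, $F=Co_1$. Theorem \ref{thm:main} shows that at least one such $\varphi$ exists.

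It remains to see that the manifolds $X_T$ are dense. Let $T$ be the lattice of Example \ref{ex:adm}. By weak approximation \cite[101:7]{ome}, the elements $g\in SO(L\otimes\Q)$ preserving $L_2$ and $L_3$ are dense in $SO(L\otimes\R)$. For such $g$, the lattice $g(T\otimes\Q)\cap L$ has completions $g(T_2)$ and $g(T_3)$ at $2$ and $3$, so it is admissible. The period domain is the space of oriented positive definite planes in $L\otimes\R$, and $SO(L\otimes\R)$ acts transitively on it. Hence the periods of the manifolds $X_T$ are dense. By the local Torelli theorem, these manifolds are dense in the Kuranishi space of any manifold of $K3^{[2]}$ type.
\end{proof}

\begin{oss}\label{oss:co2}
The isomorphism types of the finite subgroups would not suffice for this argument. By \cite[Theorem A]{hm2}, a finite subgroup of $\Aut_s(X)$ embeds in $M_{23}$, in $3^4{:}A_6$ or in $3^{1+4}{:}2.2^2$. Each of these fixes a minimal vector of $\Lambda$, and so lies in $Co_2$. For the first two see \cite{atlas}. The third fixes the orthogonal complement in $E_6^\vee(-3)$ of two orthogonal roots of $E_6$ \cite[Section 3]{hm2}, and this complement contains vectors of square $-4$.
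\end{oss}

\section{Non-symplectic automorphisms}\label{sec:nonsymp}
A non-symplectic map can act nontrivially on the discriminant group of $\NS(X)$. To extend it to $\Pi$, we must choose the complement of $\NS(X)$ so that it has a matching isometry.

\begin{proof}[Proof of Proposition \ref{prop:nonsymp}]
Identify $H^2(X,\Z)$ with $L$. Put $\Gamma=\chi^{-1}(\mu_6)$, $N=\NS(X)$ and $T=N^\perp$; the lattice $N$ is hyperbolic. Write $L=v^\perp\subset M$ with $v^2=2$. As $|A_L|=2$, the action of $\Gamma$ extends to $M$ fixing $v$. Let $K$ be the complement of $N$ in $M$, which is the saturation of $T\oplus\Z v$. By \eqref{eq:ns}, the action of $g\in\Gamma$ on $K$ depends only on $\chi(g)$.

It suffices to find a negative definite lattice $R$ of rank $26-\rk N$, an action of $\chi(\Gamma)$ on $R$, and a $\Gamma$-equivariant isometry $A_R\cong A_K$. Indeed, gluing $N$ and $R$ then gives $\Pi$, together with a homomorphism $\Gamma\to O^+(\Pi)$. Let $\bar\rho:\Gamma\to Co_1$ be the homomorphism induced by $c$. On $\Bir_s(X)$ it is of the form constructed in the proof of Theorem \ref{thm:main}, so $(\bar\rho,\chi)$ has torsion-free kernel.

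If $\chi(g)=-1$, then \eqref{eq:ns} applied to $-g$ shows that $g=-1$ on $T$. So $-g|_K$ is the reflection in $v$, which acts trivially on $A_K$. Thus $g=-1$ on $A_K$, and we let $-1\in\chi(\Gamma)$ act on $R$ as $-1$. When $3$ does not divide $|\chi(\Gamma)|$, we can therefore take for $R$ the complement of any primitive embedding $N\subset\Pi$.

Now suppose that $\chi(g)=\omega$ is a primitive cube root of unity. Then $(1+g+g^2)T$ is orthogonal to $\sigma_X$, so it lies in $T\cap N=0$. The projection of $x\in K$ to $\Q v$ is
\[
\tfrac12(x,v)v=\tfrac13(x+gx+g^2x)\in\tfrac12\Z v\cap\tfrac13\Z v=\Z v ,
\]
and so $K=T\oplus\Z v$.

Let $e,f$ be the standard basis of a further copy of $U$. The vectors $e+f$ and $v-f$ span a positive definite root lattice $A_2$ in $\Z v\oplus U$. The product $\theta_0$ of their reflections has order $3$, lies in $\Ot(\Z v\oplus U)$, and fixes a line $\Q u$ with $u^2<0$. So $\theta=g|_T\oplus\theta_0$ is an isometry of order $3$ of $K\oplus U$, and it acts on $A_{K\oplus U}=A_K$ as $g$ does.

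Write $(K\oplus U)\otimes\Q=V\oplus\Q u$ with $V=u^\perp$. The isometry $\theta$ makes $V$ a hermitian space over $\Q(\omega)$. The maximal positive subspaces of $V\otimes\R$ have real dimension $4$. Hence $V$ has a diagonal form $\langle d_1,d_2,\dots,d_k\rangle$ with $d_1,d_2>0$ and the other $d_i<0$.

The space $V'=\langle-d_1,-d_2,d_3,\dots,d_k\rangle$ is negative definite, and has the same dimension and determinant as $V$. These invariants classify hermitian spaces at every finite place, so there are $\omega$-linear isometries $\phi_p:V\otimes\Q_p\to V'\otimes\Q_p$. For $p\neq3$ we choose $\phi_p$ to multiply the first two coordinates by a unit of $\Z[\omega]\otimes\Z_p$ of norm $-1$, and to fix the others. These $\phi_p$ preserve the coordinate lattices. Therefore the lattices $(\phi_p\oplus1)\bigl((K\oplus U)_p\bigr)$ are the completions of a lattice $R\subset V'\oplus\Q u$.

The lattice $R$ is even and negative definite, of rank $26-\rk N$, and it is preserved by $\omega\oplus1$. The maps $\phi_p\oplus1$ induce an isometry $A_K\cong A_R$ carrying $g$ to $\omega\oplus1$. Together with the action of $-1$ described above, this gives the required action of $\chi(\Gamma)$.
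\end{proof}

\end{document}
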